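\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=28mm]{geometry}

\newcommand{\Y}{\mathbb{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sE}{\mathsf{E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Toeplitz determinants and periodic Macdonald processes]{Toeplitz determinants and observables of periodic Macdonald processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koshida expressed the joint moments of the observables $e_r(q^{\lambda_1},q^{\lambda_2}t^{-1},\dots)$ of a periodic Macdonald process as multiple integrals of determinants. That proof rests on the free field realization of the higher Macdonald operators and on a trace formula for vertex operators. We give a short proof, for any number of steps and arbitrary specializations, that starts from three identities in Macdonald's book. The Jacobi--Trudi identity turns the action of the Macdonald operators on the Cauchy kernel into a Toeplitz determinant. This shows that each observable is an averaged extra step of the process, so that the moments of an $N$-step process can be read off from the partition function of a $2N$-step process.
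\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Macdonald processes \cite{BC,BCGS} are measures on sequences of partitions for which many averages can be computed by applying difference operators to the partition function. Closing the sequence into a cycle gives the periodic Schur process of Borodin \cite{Bor} when $q=t$, and the periodic Macdonald process of Koshida \cite{K} in general. The $q$-Whittaker and Hall--Littlewood cases were later studied by He and Wheeler \cite{HW}. The main theorem of \cite{K} is a formula for joint moments at all sites of the cycle. Our purpose is to give a short proof of it.

Let $\Y$ be the set of partitions, and let $P_{\lambda/\mu}$, $Q_{\lambda/\mu}$ be the skew Macdonald functions with parameters $q,t$. Take a further parameter $u$ and specializations $\bm\rho^+=(\rho^+_0,\dots,\rho^+_{N-1})$, $\bm\rho^-=(\rho^-_1,\dots,\rho^-_N)$ of the ring of symmetric functions. The weight of $\bm\lambda,\bm\mu\in\Y^N$ is
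\begin{equation}
\label{eq:weight}
W(\bm\lambda,\bm\mu)=u^{|\mu^0|}\prod_{a=1}^N P_{\lambda^a/\mu^{a-1}}(\rho^+_{a-1})\,Q_{\lambda^a/\mu^a}(\rho^-_a),\qquad \mu^0:=\mu^N .
\end{equation}
We write $(x;u)_\infty=\prod_{k\ge0}(1-xu^k)$, and $\chi[\cdot]$ for the indicator of a statement. With $p_n$ the power sums, the specialization $c\rho$ is given by $p_n(c\rho)=c^np_n(\rho)$, and
\begin{equation}
\label{eq:Piu}
\Pi_u(X;Y):=\exp\Biggl(\sum_{n>0}\frac{1-t^n}{(1-q^n)(1-u^n)}\,\frac{p_n(X)p_n(Y)}{n}\Biggr).
\end{equation}

The total weight is a product with one factor for each pair $(\rho^+_i,\rho^-_j)$.

\begin{prop}
\label{prop:Z}
The partition function is
\begin{equation}
\label{eq:Z}
Z:=\sum_{\bm\lambda,\bm\mu\in\Y^N}W(\bm\lambda,\bm\mu)=\frac1{(u;u)_\infty}\prod_{i=0}^{N-1}\prod_{j=1}^N\Pi_u\bigl(\rho^+_i;u^{\chi[i\ge j]}\rho^-_j\bigr).
\end{equation}
\end{prop}

\begin{defn}[\cite{K}]
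The $N$-step periodic Macdonald process is the law of $\bm\lambda$ under the weights $W/Z$. For functions $f_1,\dots,f_N$ on $\Y$, its joint moment is
\[
\mathbb{E}\bigl[f_1[1]\cdots f_N[N]\bigr]:=\frac1Z\sum_{\bm\lambda,\bm\mu\in\Y^N}f_1(\lambda^1)\cdots f_N(\lambda^N)\,W(\bm\lambda,\bm\mu).
\]
\end{defn}

Throughout, $\tau:=t^{-1}$. The observables are the elementary symmetric functions
\[
\cE_r(\lambda):=e_r(q^{\lambda_1},q^{\lambda_2}\tau,q^{\lambda_3}\tau^2,\dots),
\]
where the infinite list of arguments stands for the specialization
\begin{equation}
\label{eq:spec}
p_n\mapsto\frac1{1-\tau^n}+\sum_{i\ge1}(q^{n\lambda_i}-1)\tau^{n(i-1)}.
\end{equation}
For $a=1,\dots,N$, take a group of variables $\bm z^{(a)}=(z^{(a)}_1,\dots,z^{(a)}_{r_a})$, and set
\begin{align}
\label{eq:F}
F_a(z)&:=\exp\sum_{n>0}\Biggl(\frac{1-\tau^n}{1-u^n}\frac{z^n}{n}\sum_{b=0}^{N-1}u^{n\chi[b\ge a]}p_n(\rho^+_b)
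-\frac{1-t^n}{1-u^n}\frac{z^{-n}}{n}\sum_{b=1}^{N}u^{n\chi[b<a]}p_n(\rho^-_b)\Biggr),\\
\label{eq:Delta}
\Delta&:=\prod_{a,b=1}^N\prod_{i=1}^{r_a}\prod_{j=1}^{r_b}\omega\bigl(u^{\chi[a\ge b]}z^{(b)}_j/z^{(a)}_i\bigr),\qquad
\omega(x):=\frac{(x;u)_\infty(q\tau x;u)_\infty}{(qx;u)_\infty(\tau x;u)_\infty}.
\end{align}

\begin{thm}[{Koshida \cite[Theorem 1.3]{K}}]
\label{thm:main}
For all positive integers $N$ and $r_1,\dots,r_N$,
\begin{equation}
\label{eq:main}
\mathbb{E}\bigl[\cE_{r_1}[1]\cdots\cE_{r_N}[N]\bigr]
=\frac1{r_1!\cdots r_N!}\int D^{\bm r}\bm z\;\prod_{a=1}^N\det\Biggl(\frac{F_a(z^{(a)}_i)}{z^{(a)}_i-\tau z^{(a)}_j}\Biggr)_{1\le i,j\le r_a}\Delta .
\end{equation}
Here $(z-\tau w)^{-1}$ means $\sum_{k\ge1}z^{-k}(\tau w)^{k-1}$, and $\int D^{\bm r}\bm z$ extracts the coefficient of $\prod_{a,i}(z^{(a)}_i)^{-1}$.
\end{thm}

As in \cite{K}, these are identities of formal series, with no condition on the specializations. We spell out the conventions in Subsect.~\ref{subsect:formal}, and pass to real parameters and probability measures in Subsect.~\ref{subsect:analytic}.

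The proof in \cite{K} takes place in a Fock representation of a Heisenberg algebra. It quotes the free field realization of the higher Macdonald operators, which is due to Shiraishi \cite{S} (see also \cite{FHHSY}) and was put into determinantal form in \cite{K0}. It then brings a product of vertex operators into normal order and applies a trace formula. The substantial ingredient is the quoted one. An equivalent identity, with $q,t$ inverted, is \cite[Proposition 3.8]{BCGS}, which builds on the contour integral formulas of \cite{BC}. Nazarov and Sklyanin \cite{NS} obtained a closely related expansion from identities for Hall--Littlewood polynomials.

We prove this ingredient directly, as Lemma~\ref{lem:step}. Macdonald's operator applied to the Cauchy kernel is a Jacobi--Trudi determinant. Removing a unitriangular factor leaves a Toeplitz matrix with rescaled columns, and the integrals in question are the sums of its principal minors. All $r$ are treated at once, with no contour deformation, symmetrization or $q$-series summation. The lemma expresses $\cE_r$ as an average of one extra step of the process. Theorem~\ref{thm:main} is then Proposition~\ref{prop:Z} with $2N$ in place of $N$, so no separate normal ordering or trace formula is needed.

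Several of the ideas are borrowed. Applying the determinantal form of Macdonald's operator to the Cauchy kernel goes back to \cite[VI.3]{M}, and is also the starting point of \cite{NS}. Lapointe, Lascoux and Morse \cite[Theorem 2.1]{LLM} showed that the Macdonald operators act column by column on Jacobi--Trudi determinants, and our \eqref{eq:JTapplied} is a formula of the same kind. Deducing multilevel moments from a one-level formal identity is the strategy of \cite{BCGS} for non-periodic processes. Our proof of Proposition~\ref{prop:Z} is the rotation argument used by Borodin \cite{Bor} for $q=t$ and by Langer \cite{L} for Macdonald weights. To our knowledge, what is new is the Toeplitz proof of Lemma~\ref{lem:step} and the reading of \eqref{eq:main} as an averaged $2N$-step partition function.

The remaining sections are arranged as follows. Sect.~\ref{sect:prelim} states the three textbook identities that we use and fixes the conventions. Sect.~\ref{sect:process} proves Proposition~\ref{prop:Z}. Sect.~\ref{sect:obs} proves Lemma~\ref{lem:step} and Theorem~\ref{thm:main}, and ends with the analytic interpretation.

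\section{Preliminaries}
\label{sect:prelim}

\subsection{Symmetric functions}
Let $\Lambda=\mathbb{Q}(q,t)[p_1,p_2,\dots]$ be the ring of symmetric functions. A specialization $X$ is an algebra homomorphism $f\mapsto f(X)$ from $\Lambda$ to a commutative algebra, and the values $p_n(X)$ may be chosen freely. We call $X$ generic if they are independent indeterminates. The complete symmetric functions are defined by $\sum_kh_kz^k=\exp\sum_{n>0}p_nz^n/n$, so that $h_0=1$ and $h_k=0$ for $k<0$. The functions $P_{\lambda/\mu}$ and $Q_{\lambda/\mu}$ are homogeneous of degree $|\lambda|-|\mu|$, vanish unless $\mu\subset\lambda$, and equal $1$ if $\mu=\lambda$. Taking $\mu=\emptyset$ gives the two bases $P_\lambda$ and $Q_\lambda$ of $\Lambda$.

The first identity we use is the skew Cauchy identity \cite[VI.7, Example 6]{M}. With $\Pi:=\Pi_0$ as in \eqref{eq:Piu}, it reads
\begin{equation}
\label{eq:Cauchy}
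\sum_{\lambda}P_{\lambda/\mu}(X)Q_{\lambda/\nu}(Y)=\Pi(X;Y)\sum_{\kappa}Q_{\mu/\kappa}(Y)P_{\nu/\kappa}(X).
\end{equation}
The second is the eigenvalue equation in $n$ variables \cite[VI, (3.2) and (4.15)]{M}. If $T_i$ replaces $x_i$ by $qx_i$ and $y$ is an indeterminate, then
\begin{equation}
\label{eq:eigen}
\frac{\det\bigl(x_i^{n-j}(1+y\tau^{j-1}T_i)\bigr)\,P_\lambda(x_1,\dots,x_n)}{\det\bigl(x_i^{n-j}\bigr)}
=\prod_{i=1}^n(1+yq^{\lambda_i}\tau^{i-1})\;P_\lambda(x_1,\dots,x_n).
\end{equation}
The determinants are $n\times n$, and entries in different rows commute. Both sides vanish if $\lambda$ has more than $n$ parts. The third is the Jacobi--Trudi identity \cite[I.3]{M}: for any integers $\alpha_1,\dots,\alpha_n\ge0$,
\begin{equation}
\label{eq:JT}
\frac{\det\bigl(x_i^{\alpha_j}\bigr)}{\det\bigl(x_i^{n-j}\bigr)}=\det\bigl(h_{\alpha_j-n+i}(x_1,\dots,x_n)\bigr).
\end{equation}

\subsection{Formal series}
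\label{subsect:formal}
Until Subsect.~\ref{subsect:analytic}, the parameters $q,t,u$ are indeterminates and the $\rho^\pm_b$ are generic. We give $u$ degree $1$ and $p_n(X)$ degree $n$ for each generic $X$, and compare series degree by degree. Infinite sums and limits of scalars are taken in the field $\mathbb{Q}(q)((\tau))\supset\mathbb{Q}(q,t)$. For instance, \eqref{eq:spec} gives
\begin{equation}
\label{eq:Elimit}
\cE_r(\lambda)=\lim_{n\to\infty}\,[y^r]\prod_{i=1}^n(1+yq^{\lambda_i}\tau^{i-1}),
\end{equation}
where square brackets extract a coefficient.

For a Laurent polynomial $f(z_1,\dots,z_r)$, define its average by
\begin{align}
\label{eq:average}
\langle f\rangle&:=\frac1{r!}\int D^r\bm z\,\det\Bigl(\frac1{z_i-\tau z_j}\Bigr)_{1\le i,j\le r}\,f\\
&\phantom{:}=\frac1{r!}\sum_{w\in\mathfrak S_r}\sgn(w)\sum_{k_1,\dots,k_r\ge1}\tau^{\sum_i(k_i-1)}\,\bigl[z_1^{k_1-k_{w(1)}}\cdots z_r^{k_r-k_{w(r)}}\bigr]f.\notag
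\end{align}
The second line comes from expanding the $i$-th row with summation index $k_i$. The average of a monomial vanishes unless its total degree is zero. A monomial also fixes the $k_i$ on each cycle of $w$ up to a common shift, so its average is a rational function of $\tau$ with poles only at roots of unity. This is how \eqref{eq:main} retains a meaning for $0<t<1$.

When there are $N$ groups of variables, $\langle\cdot\rangle$ denotes the average over all of them. The right side of \eqref{eq:main} is thus $\langle\Delta\prod_{a,i}F_a(z^{(a)}_i)\rangle$. The \emph{multidegree} of a term is $(d;d_1,\dots,d_N)$, where $d$ is its degree in $u,\bm\rho^\pm$ and $d_a$ is its total degree in $\bm z^{(a)}$. We expand $\omega(x)$ in powers of $x$ and $u$. A ratio $z^{(b)}_j/z^{(a)}_i$ occurs in $\Delta$ without a factor $u$ only if $a<b$. Hence $\Delta\prod_{a,i}F_a(z^{(a)}_i)$ has finitely many terms of each multidegree, and its average is well defined in each degree $d$.

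\section{Periodic Macdonald processes}
\label{sect:process}

Define matrices with rows and columns indexed by $\Y$ by
\[
\sP(X)_{\mu\lambda}=P_{\lambda/\mu}(X),\qquad \sQ(Y)_{\lambda\mu}=Q_{\lambda/\mu}(Y),\qquad (u^D)_{\lambda\mu}=u^{|\lambda|}\delta_{\lambda\mu}.
\]
Identity \eqref{eq:Cauchy} and homogeneity say that
\begin{equation}
\label{eq:commute}
\sP(X)\sQ(Y)=\Pi(X;Y)\,\sQ(Y)\sP(X),\qquad u^D\sQ(Y)=\sQ(uY)u^D,
\end{equation}
and \eqref{eq:weight} says that
\begin{equation}
\label{eq:Ztrace}
Z=\Tr\bigl(u^D\,\sP(\rho^+_0)\sQ(\rho^-_1)\,\sP(\rho^+_1)\sQ(\rho^-_2)\cdots\sP(\rho^+_{N-1})\sQ(\rho^-_N)\bigr).
\end{equation}
Whatever the order of the factors, a term of degree $d$ in this trace involves only partitions of size at most $d$. Such traces are therefore finite sums in each degree, and are invariant under cyclic permutations of the factors.

\begin{proof}[Proof of Proposition~\ref{prop:Z}]
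Use \eqref{eq:commute} to carry $\sQ(\rho^-_j)$ to the left, once around the trace \eqref{eq:Ztrace}. It passes the $\sP(\rho^+_i)$ with $i<j$, becomes $\sQ(u\rho^-_j)$ on passing $u^D$, and returns to its place after passing the $\sP(\rho^+_i)$ with $i\ge j$. We move $\sQ(\rho^-_1),\dots,\sQ(\rho^-_N)$ together, one place at a time, so that they never have to pass each other. This gives
\[
Z(\bm\rho^+;\bm\rho^-)=Z(\bm\rho^+;u\bm\rho^-)\prod_{i,j}\Pi\bigl(\rho^+_i;u^{\chi[i\ge j]}\rho^-_j\bigr).
\]
Now iterate. We have $\prod_{k\ge0}\Pi(X;u^kY)=\Pi_u(X;Y)$, and $Z(\bm\rho^+;u^k\bm\rho^-)$ agrees with $Z(\bm\rho^+;0)$ in degrees up to $k$. Since $\sQ(0)$ is the identity and the $\sP(\rho^+_i)$ are unitriangular, $Z(\bm\rho^+;0)=\sum_\mu u^{|\mu|}=1/(u;u)_\infty$.
\end{proof}

\begin{rem}
Since $\Pi_u(X;uY)=\Pi_u(X;Y)/\Pi_0(X;Y)$, formula \eqref{eq:Z} is \cite[Proposition 1.1]{K}, provided that the factors in the denominator there are taken at $u=0$. This is the form that the proof in \cite{K} yields.
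\end{rem}

\section{Observables of periodic Macdonald processes}
\label{sect:obs}

\subsection{An observable as an extra step}
To variables $z_1,\dots,z_r$ we attach two specializations $\sigma^\pm$ by
\begin{equation}
\label{eq:sigma}
p_n(\sigma^+)=(q^n-1)\sum_{i=1}^rz_i^{-n},\qquad p_n(\sigma^-)=(q^n-1)\sum_{i=1}^r(\tau z_i)^{n}.
\end{equation}
Let $\sE_r$ be the diagonal matrix with entries $\cE_r(\lambda)$.

\begin{lem}
\label{lem:step}
We have $\sE_r=\langle\sQ(\sigma^-)\sP(\sigma^+)\rangle$. That is, for all $\lambda,\kappa\in\Y$,
\[
\cE_r(\lambda)\,\delta_{\lambda\kappa}=\Bigl\langle\sum_{\nu}Q_{\lambda/\nu}(\sigma^-)P_{\kappa/\nu}(\sigma^+)\Bigr\rangle .
\]
\end{lem}

\begin{proof}
Let $X,Y$ be generic, write $h_k=h_k(X)$, and put
\begin{gather*}
H(z)=\sum_{k\ge0}h_kz^k,\qquad
G(x)=\frac{\Pi(qx;Y)}{\Pi(x;Y)}=\exp\Bigl(-\sum_{n>0}\frac{1-t^n}{n}p_n(Y)x^n\Bigr)=\sum_{m\ge0}c_mx^m,\\
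\phi(z)=\frac{H(z)\,G(1/z)}{H(\tau z)}=\sum_{k\in\mathbb{Z}}\phi_kz^k .
\end{gather*}
By \eqref{eq:sigma}, $\Pi(X;\sigma^-)\Pi(\sigma^+;Y)=\phi(z_1)\cdots\phi(z_r)$. Multiply the claimed identity by the linearly independent elements $P_\lambda(X)Q_\kappa(Y)$ and sum. On the right, \eqref{eq:Cauchy} evaluates the sums over $\lambda$, $\kappa$ and $\nu$ in turn, giving $\langle\Pi(X;\sigma^-)\Pi(\sigma^+;Y)\Pi(X;Y)\rangle$. So the lemma is equivalent to
\begin{equation}
\label{eq:onelevel}
\frac1{\Pi(X;Y)}\sum_\lambda\cE_r(\lambda)P_\lambda(X)Q_\lambda(Y)=\bigl\langle\phi(z_1)\cdots\phi(z_r)\bigr\rangle .
\end{equation}

For the moment let $X=(x_1,\dots,x_n)$. Then $\sum_\lambda P_\lambda(X)Q_\lambda(Y)=\prod_i\Pi(x_i;Y)$, and $T_i$ multiplies the $i$-th factor by $G(x_i)$. Applying \eqref{eq:eigen}, and then \eqref{eq:JT} together with linearity in each column, we get
\begin{align}
\label{eq:JTapplied}
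\frac1{\Pi(X;Y)}\sum_\lambda\prod_{i=1}^n(1+yq^{\lambda_i}\tau^{i-1})\,P_\lambda(X)Q_\lambda(Y)
&=\frac{\det\bigl(x_i^{n-j}(1+y\tau^{j-1}G(x_i))\bigr)}{\det\bigl(x_i^{n-j}\bigr)}\\
&=\det\Bigl(h_{i-j}+y\tau^{j-1}\sum_{m\ge0}c_mh_{i-j+m}\Bigr).\notag
\end{align}
The sum over $m$ is the coefficient of $z^{i-j}$ in $H(z)G(1/z)=\phi(z)H(\tau z)$, so it equals $\sum_{k\ge j}\phi_{i-k}\tau^{k-j}h_{k-j}$. The $(i,j)$ entry of the last matrix is therefore
\[
\sum_{k\ge1}\bigl(\delta_{ik}+y\tau^{k-1}\phi_{i-k}\bigr)\,h_{k-j}.
\]
The terms with $k>n$ are divisible by $\tau^n$, and the matrix $(h_{k-j})_{1\le k,j\le n}$ is unitriangular. Hence, as a series in the $h_m$ and $c_m$ with coefficients in $\mathbb{Z}[y,\tau]$, the last determinant in \eqref{eq:JTapplied} is congruent modulo $\tau^n$ to
\begin{equation}
\label{eq:Toeplitz}
\det\bigl(\delta_{ik}+y\tau^{k-1}\phi_{i-k}\bigr)_{1\le i,k\le n}.
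\end{equation}

Restriction to $n$ variables is injective in degrees up to $n$, so in those degrees the two ends of \eqref{eq:JTapplied} agree for generic $X$. Fix a degree, take the coefficient of $y^r$, and let $n\to\infty$. By \eqref{eq:Elimit}, the left side of \eqref{eq:JTapplied} gives the left side of \eqref{eq:onelevel}. The determinant \eqref{eq:Toeplitz} gives the sum of principal minors
\[
\frac1{r!}\sum_{k_1,\dots,k_r\ge1}\tau^{\sum_i(k_i-1)}\det\bigl(\phi_{k_i-k_j}\bigr)_{1\le i,j\le r},
\]
which is $\langle\phi(z_1)\cdots\phi(z_r)\rangle$ by \eqref{eq:average}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $\sigma^\pm_a$ be the specializations \eqref{eq:sigma} attached to $\bm z^{(a)}$. By Lemma~\ref{lem:step},
\[
Z\cdot\mathbb{E}\bigl[\cE_{r_1}[1]\cdots\cE_{r_N}[N]\bigr]
=\Tr\Bigl(u^D\prod_{a=1}^N\sP(\rho^+_{a-1})\,\sE_{r_a}\sQ(\rho^-_a)\Bigr)=\langle\widetilde Z\rangle,
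\]
where products are ordered from left to right and
\begin{equation}
\label{eq:Ztilde}
\widetilde Z:=\Tr\Bigl(u^D\prod_{a=1}^N\sP(\rho^+_{a-1})\sQ(\sigma^-_a)\,\sP(\sigma^+_a)\sQ(\rho^-_a)\Bigr).
\end{equation}
By \eqref{eq:Ztrace}, $\widetilde Z$ is the partition function of a $2N$-step process. Its terms of multidegree $(d;d_1,\dots,d_N)$ involve only partitions of size at most $d+\sum_a|d_a|$, so there are finitely many of them. This justifies exchanging the average with the trace. It also allows us to substitute the $\sigma^\pm_a$ for generic specializations in Proposition~\ref{prop:Z}, one multidegree at a time.

According to that proposition, each pair $\sP(X),\sQ(Y)$ in \eqref{eq:Ztilde} contributes $\Pi_u(X;Y)$ if $\sP(X)$ stands to the left of $\sQ(Y)$, and $\Pi_u(X;uY)$ otherwise. The pairs $(\rho^+_i,\rho^-_j)$ and the factor $1/(u;u)_\infty$ make up $Z$. By \eqref{eq:Piu} and \eqref{eq:sigma}, the pairs of $\sigma^\pm_a$ with the $\rho^\mp_b$ contribute
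\[
\prod_{b=0}^{N-1}\Pi_u\bigl(\rho^+_b;u^{\chi[b\ge a]}\sigma^-_a\bigr)\prod_{b=1}^N\Pi_u\bigl(\sigma^+_a;u^{\chi[b<a]}\rho^-_b\bigr)=\prod_{i=1}^{r_a}F_a(z^{(a)}_i).
\]
The remaining pairs contribute
\[
\prod_{a,b=1}^N\Pi_u\bigl(\sigma^+_a;u^{\chi[a\ge b]}\sigma^-_b\bigr)
=\prod_{a,b,i,j}\exp\Biggl(-\sum_{n>0}\frac{(1-q^n)(1-\tau^n)}{n(1-u^n)}\Bigl(u^{\chi[a\ge b]}\frac{z^{(b)}_j}{z^{(a)}_i}\Bigr)^{n}\Biggr)=\Delta,
\]
because $\log(x;u)_\infty=-\sum_{n>0}x^n/(n(1-u^n))$. Thus $\widetilde Z=Z\,\Delta\prod_{a,i}F_a(z^{(a)}_i)$, and averaging gives \eqref{eq:main}.\qed

\subsection{Analytic interpretation}
\label{subsect:analytic}
The proof is complete, and we now record what the formal identity says about probability measures. Let $0<q,t,u<1$. Let the specializations be Macdonald positive, so that the weights \eqref{eq:weight} are nonnegative, and assume $Z<\infty$. Write $Z_d$ and $I_d$ for the parts of degree $d$ of $Z$ and of the right side of \eqref{eq:main}. They are polynomials in $u$ and the $p_n(\rho^\pm_b)$, with coefficients that are rational in $q,t$ and regular for $0<q,t<1$. They are therefore real numbers.

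\begin{prop}
\label{prop:analytic}
The moment $\mathbb{E}[\cE_{r_1}[1]\cdots\cE_{r_N}[N]]$ exists in $[-\infty,\infty]$ and equals
\[
\frac1Z\sum_{d\ge0}\sum_{e=0}^dZ_{d-e}I_e .
\]
In particular, it equals $\sum_dI_d$ whenever this series converges.
\end{prop}

\begin{proof}
Since $\tau>1$, the power sums \eqref{eq:spec} are all negative. From $\sum_r(-y)^re_r=\exp(-\sum_np_ny^n/n)$ we get $(-1)^r\cE_r(\lambda)>0$. So the terms of the sum defining the moment all have the same sign, and may be grouped by degree. The first claim now follows from Theorem~\ref{thm:main}. The second follows from Mertens' theorem on Cauchy products, as $\sum_dZ_d$ converges absolutely.
\end{proof}

\begin{rem}
Convergence can be checked with the nested contours that \cite[Subsect.~5.5]{K} uses for $N=1$. The Cauchy determinant and \cite[III, (1.4)]{M} give
\[
z_1\cdots z_r\det\Bigl(\frac1{z_i-\tau z_j}\Bigr)=\sum_{w\in\mathfrak S_r}S(z_{w(1)},\dots,z_{w(r)}),\qquad
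S(\bm z):=\prod_{i=1}^r\frac{\tau^{i-1}}{1-\tau^i}\prod_{i<j}\frac{1-z_j/z_i}{1-\tau z_j/z_i}.
\]
By symmetry in each group of variables, $I_d$ is the degree $d$ part of the constant term of
\begin{equation}
\label{eq:nested}
\Delta\prod_aS(\bm z^{(a)})\prod_{a,i}F_a(z^{(a)}_i),
\end{equation}
and this part is a finite sum. Place $z^{(1)}_1,\dots,z^{(1)}_{r_1},z^{(2)}_1,\dots,z^{(N)}_{r_N}$, in this order, on circles about the origin of radii $R_1,\dots,R_m$. Suppose that $R_{k+1}<tR_k$ for $k<m$, that $uR_1<tR_m$, and that the series \eqref{eq:F} for each $F_a(z^{(a)}_i)$ converge absolutely there. Then every argument of $\omega$, and every ratio $z_j/z_i$ in $S$, has modulus less than $t$. The expansion of \eqref{eq:nested} thus converges absolutely and uniformly on this torus. By Proposition~\ref{prop:analytic}, the moment is finite and equals the mean value of \eqref{eq:nested} over the torus.
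\end{rem}

\begin{thebibliography}{FHH+09}

\bibitem[Bor07]{Bor}
A.~Borodin, \emph{Periodic Schur process and cylindric partitions}, Duke Math. J. \textbf{140} (2007), 391--468.

\bibitem[BC14]{BC}
A.~Borodin and I.~Corwin, \emph{Macdonald processes}, Probab. Theory Related Fields \textbf{158} (2014), 225--400.

\bibitem[BCGS16]{BCGS}
A.~Borodin, I.~Corwin, V.~Gorin and S.~Shakirov, \emph{Observables of Macdonald processes}, Trans. Amer. Math. Soc. \textbf{368} (2016), 1517--1558.

\bibitem[FHH+09]{FHHSY}
B.~Feigin, K.~Hashizume, A.~Hoshino, J.~Shiraishi and S.~Yanagida, \emph{A commutative algebra on degenerate $\mathbb{CP}^1$ and Macdonald polynomials}, J. Math. Phys. \textbf{50} (2009), 095215.

\bibitem[HW23]{HW}
J.~He and M.~Wheeler, \emph{Periodic $q$-Whittaker and Hall--Littlewood processes}, arXiv:2310.03527.

\bibitem[Kos19]{K0}
S.~Koshida, \emph{Free field approach to the Macdonald process}, arXiv:1905.07087.

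\bibitem[Kos20]{K}
S.~Koshida, \emph{Free field theory and observables of periodic Macdonald processes}, arXiv:2001.04607.

\bibitem[Lan12]{L}
R.~Langer, \emph{Enumeration of cylindric plane partitions -- part I}, arXiv:1204.4583.

\bibitem[LLM98]{LLM}
L.~Lapointe, A.~Lascoux and J.~Morse, \emph{Determinantal expressions for Macdonald polynomials}, arXiv:math/9808050.

\bibitem[Mac95]{M}
I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[NS12]{NS}
M.~L.~Nazarov and E.~K.~Sklyanin, \emph{Macdonald operators at infinity}, arXiv:1212.2960.

\bibitem[Shi06]{S}
J.~Shiraishi, \emph{A family of integral transformations and basic hypergeometric series}, Comm. Math. Phys. \textbf{263} (2006), 439--460.

\end{thebibliography}

\end{document}
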